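\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\title[Reciprocals in holomorphic Besov spaces]
{Reciprocals of functions in holomorphic Besov spaces
and the Drury--Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A37; Secondary 46E22, 47H30}
\keywords{Drury--Arveson space, Besov spaces, reciprocal problem,
composition, pointwise multipliers, cyclic vectors}

\begin{document}

\begin{abstract}
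Let $B^s_p$, $1<p<\infty$, be the holomorphic Besov space on the unit ball
of $\C^d$. We show that $1/f\in B^s_p$ for every $f\in B^s_p$ bounded away
from zero if and only if $s<1+(d+1)/(2p)$ or $s\ge d/p$. In particular, the
Drury--Arveson space has this property exactly when $d\le6$, which answers a
question of Fang and Xia in every dimension. The chain rule reduces the
problem to an estimate for multiplication by the truncated logarithmic
derivative of $f$. We prove this estimate for all zero-free functions below
the threshold, and we give explicit counterexamples in the whole remaining
range, including the endpoint.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In this paper, we decide which holomorphic Besov spaces $X$ on the unit ball
$\B$ of $\C^d$ have the \emph{reciprocal property}
\begin{equation}\tag{R}\label{R}
f\in X,\quad \inf_{\B}|f|>0\quad\Longrightarrow\quad 1/f\in X.
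\end{equation}

The most important example is the Drury--Arveson space $H^2_d$, the Hilbert
space with reproducing kernel $(1-\langle z,w\rangle)^{-1}$, which plays the
role of the Hardy space in multivariable operator theory (see
\cite{Dru,Arv}). For its multiplier algebra, \eqref{R} is the one-function
case of the corona theorem of Costea, Sawyer and Wick \cite{CSW}. Fang and
Xia asked whether \eqref{R} holds for $H^2_d$ itself (see \cite{FX1,FX2} and
also \cite{RS}). The difficulty is that the norm of $H^2_d$ involves
$(d-1)/2$ derivatives, while its elements may be unbounded. As far as we
know, the question was open for every $d\ge4$.

We first fix the notation needed for the statements. Put
\[
\delta(z):=1-|z|,\qquad R:=\sum_{j=1}^d z_j\frac{\partial}{\partial z_j},
\qquad d\mu:=\delta^{-sp-1}\,dV,
\]
where $V$ is the Lebesgue measure, $1<p<\infty$ and $s\in\mathbb R$. The
space $B^s_p$ consists of the holomorphic functions $f$ on $\B$ with
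\[
\|f\|_{B^s_p}:=|f(0)|+\|\delta^NR^Nf\|_{L^p(\mu)}<\infty,
\]
where $N$ is any positive integer larger than $s$. The spaces $B^s_2$ are
the Hardy--Sobolev spaces, and $H^2_d=B^{(d-1)/2}_2$. We write $\mathcal B$
for the Bloch space, defined by the boundedness of $\delta Rf$.

The closest earlier results are the following two.

\begin{thm}[\cite{CSW}; see also \cite{FX1,CHZ}]\label{thm:prev1}
If $f$ is a multiplier of $H^2_d$ and $\inf_\B|f|>0$, then $1/f$ is a
multiplier of $H^2_d$.
\end{thm}

\begin{thm}[Richter and Sunkes \cite{RS}]\label{thm:prev2}
Let $f\in H^2_d$.
\begin{enumerate}[\rm (i)]
\item If $\inf_\B|f|>0$, and either $d\le3$ or $f\in\mathcal B$, then
$1/f\in H^2_d$.
\item If $1/f\in H^2_d$, then $f$ is cyclic, that is, its polynomial
multiples are dense in $H^2_d$.
\end{enumerate}
\end{thm}

We solve the problem for the whole scale.

\begin{thm}\label{thm:main1}
Let $d\ge1$, $1<p<\infty$ and $s\in\mathbb R$. Then $B^s_p$ has the property
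\eqref{R} if and only if
\[
s<1+\frac{d+1}{2p}\qquad\text{or}\qquad s\ge\frac dp.
\]
In the first range, $\|1/f\|_{B^s_p}\le C\|f\|_{B^s_p}$ whenever $|f|\ge1$
on $\B$, with $C$ independent of $f$.
\end{thm}

For $s\ge1$ and a holomorphic function $f$ without zeros, let
\begin{equation}\label{eq:mf}
m_f:=\min\Big\{1,\ \sum_{1\le i\le s}\frac{\delta^i|R^if|}{|f|}\Big\}.
\end{equation}
The positive part of Theorem \ref{thm:main1} rests on the next inequality,
which needs no lower bound for $|f|$.

\begin{thm}\label{thm:main2}
Let $1<p<\infty$, $1\le s<1+(d+1)/(2p)$ and $M>2sp$. There is a constant $C$
such that every $f\in B^s_p$ without zeros in $\B$ satisfies
\[
\int_\B m_f^M\,|f|^p\,d\mu\le C\|f\|_{B^s_p}^p.
\]
\end{thm}

We comment on the proofs. Their use of the chain rule follows Ikeda, Ishikawa and
Taniguchi \cite{IIT}, who characterized the bounded composition operators
$g\mapsto g\circ\varphi$ on $B^s_{p,q}(\mathbb R)$ for $s>1+1/p$. They use
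the chain rule to exchange the composition for the pointwise multiplier
$\varphi'$, and they study this multiplier window by window. For necessity
they test with $\ell^p$-sums of functions that are linear on separated
windows. We regard $1/f$ as the composition of $w\mapsto1/w$ with $f$. The
identity
\[
R(1/f)=-\frac{Rf}{f}\cdot\frac1f
\]
shows that the multiplier is now the logarithmic derivative, and Lemma
\ref{lem:chain} reduces \eqref{R} to its truncation $m_f$. We estimate $m_f$
on a tree of nonisotropic windows. The counterexamples are essentially
linear in $1-\sum z_j^2$ on each shell $|1-z_1|\sim2^{-j}$, with normalized
coefficients in $\ell^p$.

What has no counterpart on the line is the geometry. A polynomial without
zeros in the domain can vanish on the boundary only along a
complex-tangential set of real dimension at most $d-1$. This raises the
one-dimensional exponent $1+1/p$ by $(d-1)/(2p)$. A compactness argument
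(Lemma \ref{lem:contraction}) carries this information from polynomials to
all of $B^s_p$.

For the Drury--Arveson space, we obtain a complete answer.

\begin{cor}\label{cor:DA}
The space $H^2_d$ has the property \eqref{R} if and only if $d\le6$. For
$d\le6$, every $f\in H^2_d$ with $\inf_\B|f|>0$ is cyclic.
\end{cor}

\begin{rem}
Several ingredients have predecessors.
\begin{enumerate}[\rm (a)]
\item The failure of \eqref{R} is a holomorphic version of Dahlberg's
theorem \cite{Dah} that only linear functions act on $W^m_p(\mathbb R^n)$
for $1+1/p<m<n/p$ (see \cite{Bou} for a survey).
\item Theorem \ref{thm:main2} is in the spirit of Maz'ya's estimate of
$\int|\nabla u|^{2p}u^{-p}$ by $\int|\nabla^2u|^p$ for nonnegative $u$
(see \cite{Maz}). The use of compactness to gain a factor $1/2$ between
scales is a standard device of regularity theory.
\item The role of complex-tangential sets is classical \cite[Chapter
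10]{Rud}. Such sets, and the quadric $\sum z_j^2=1$, are used in the study of
cyclic polynomials in \cite{APRS}.
\end{enumerate}
\end{rem}

\begin{rem}
The exceptional interval of $s$ is nonempty exactly when $d>2p+1$. Thus all
the spaces $B^s_2$ satisfy \eqref{R} when $d\le5$. We do not treat $p\le1$,
and we do not decide whether the cyclicity statement of Corollary
\ref{cor:DA} holds for $d\ge7$.
\end{rem}

\section{Preliminaries}\label{sec:2}

We write $a\lesssim b$ if $a\le Cb$ with a constant that depends only on the
fixed parameters, and $a\sim b$ if also $b\lesssim a$. Points of $\C^d$ are
written as $z=(z_1,z')$. If $s<1$, Theorem \ref{thm:main1} follows by taking
$N=1$, because $|R(1/f)|\le|Rf|$ when $|f|\ge1$. From now on we therefore
assume $s\ge1$, except in Proposition \ref{prop:facts}, and we put
\[
\kappa:=d-sp.
\]
Note that
\begin{equation}\label{eq:threshold}
s<1+\frac{d+1}{2p}\quad\Longleftrightarrow\quad\kappa+p>\frac{d-1}2.
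\end{equation}

\subsection{Holomorphic Besov spaces}

We use the following standard facts. For (i)--(iii) see \cite{BB,ZZ}. The
statement (iv) is a case of \cite[Theorem 2.10]{Zhu}.

\begin{prop}\label{prop:facts}
Let $1<p<\infty$ and $s>0$.
\begin{enumerate}[\rm (i)]
\item All integers $N>s$ give equivalent norms on $B^s_p$, and
$\sup_K|f|\le C_K\|f\|_{B^s_p}$ for compact sets $K\subset\B$.
\item We have $H^\infty\subset\mathcal B$, and $B^s_p\subset\mathcal B$ if
$s\ge d/p$. For $f\in\mathcal B$ and $N\ge1$ the function $\delta^NR^Nf$ is
bounded, and $|\delta^NR^Nf|\le C_N\|f\|_\infty$ for $f\in H^\infty$.
\item Every $f\in B^s_p$ can be written as
\[
f(z)=\int_\B\frac{g(\eta)\,dV(\eta)}{(1-\langle z,\eta\rangle)^{d+1}},
\qquad\|g\|_{L^p(\mu)}\lesssim\|f\|_{B^s_p}.
\]
\item If $\alpha>s$, the following operator is bounded on $L^p(\mu)$:
\[
S_\alpha g(z):=\delta(z)^\alpha\int_\B
\frac{|g(\eta)|\,dV(\eta)}{|1-\langle z,\eta\rangle|^{d+1+\alpha}}.
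\]
\end{enumerate}
\end{prop}

\subsection{A sufficient condition and a necessary condition}

\begin{lem}\label{lem:bloch}
Let $f\in B^s_p\cap\mathcal B$ and $M>sp$. Then $\delta^iR^if\in L^M(\mu)$
for all $i\ge1$.
\end{lem}

\begin{proof}
For $N>s$, the function $\delta^NR^Nf$ is bounded and belongs to $L^p(\mu)$,
so it belongs to $L^M(\mu)$. The space $B^{sp/M}_M$ is defined by the same
measure $\mu$, and hence it contains $f$. Since $sp/M<1$, Proposition
\ref{prop:facts} (i) for this space gives the claim.
\end{proof}

\begin{lem}\label{lem:chain}
Let $f\in B^s_p$, $|f|\ge1$ and $M>sp$.
\begin{enumerate}[\rm (i)]
\item If $m_f\in L^M(\mu)$, then $1/f\in B^s_p$ and
\[
\|1/f\|_{B^s_p}^p\lesssim\|f\|_{B^s_p}^p+\int_\B m_f^M\,d\mu.
\]
\item If $1/f\in B^s_p$, then $\delta Rf/f^2\in L^M(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertion (ii) is Lemma \ref{lem:bloch} for the bounded function $1/f$.
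For (i), fix an integer $L\ge sM/p$, so that $L>s$, and put
$\beta:=\sum_{s<i\le L}\delta^i|R^if|$. We have
$\|\beta\|_{L^p(\mu)}\lesssim\|f\|_{B^s_p}$ and $|1/f(0)|\le|f(0)|$. It is
therefore enough to prove
\begin{equation}\label{eq:chain}
\delta^L|R^L(1/f)|\lesssim m_f^{M/p}+\beta.
\end{equation}
The left-hand side is $\lesssim1$ by Proposition \ref{prop:facts} (ii). So we
may consider a point at which $m_f<1$ and $\beta<1$. By the chain rule,
$\delta^LR^L(1/f)$ is a linear combination of the products
\[
\frac1f\prod_{l=1}^k\frac{\delta^{i_l}R^{i_l}f}{f},
\qquad i_l\ge1,\quad i_1+\dots+i_k=L.
\]
Every factor has modulus at most $1$. If some $i_l$ exceeds $s$, the product
is bounded by $\beta$. Otherwise $k\ge L/s\ge M/p$, and the product is
bounded by $m_f^{M/p}$. This proves \eqref{eq:chain}.
\end{proof}

\subsection{Localization}\label{sub:local}

Let $\dd(z,\eta):=|1-\langle z,\eta\rangle|^{1/2}$. This function satisfies
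the triangle inequality on $\overline\B$. It is a metric on $\partial\B$, and
a ball of radius $t\le\sqrt2$ has surface measure $\sim t^{2d}$
\cite[Section 5.1]{Rud}.

For $j\ge0$, choose a maximal set $X_j\subset\partial\B$ whose points have
mutual distances at least $2^{-j}$. A \emph{node} of generation $j$ is a pair
$Q=(j,\zeta_Q)$ with $\zeta_Q\in X_j$, and we put $r_Q:=4^{-j}$. To each node
$Q'$ of generation $j+1$ we assign one parent $Q$ of generation $j$ with
$\dd(\zeta_Q,\zeta_{Q'})<2^{-j}$. A descendant of $Q$ has \emph{depth} $k$ if
it lies $k$ generations below $Q$, and $Q$ itself has depth $0$. A ball of
radius $\lambda2^{-j}$, $\lambda\ge1$, contains $\lesssim\lambda^{2d}$ points
of $X_j$. Hence $Q$ has $\lesssim4^{kd}$ descendants of depth $k$, and
\begin{equation}\label{eq:count}
\sum_{Q'\text{ of depth }k}r_{Q'}^\kappa\lesssim4^{ksp}\,r_Q^\kappa.
\end{equation}
We define the box and the window of $Q$ by
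\[
\widehat Q:=\{z\in\B:\dd(z,\zeta_Q)\le3\sqrt{r_Q}\},\qquad
W_Q:=\{z\in\widehat Q:\delta(z)\ge r_Q/8\}.
\]
The box of a node contains the boxes of its descendants. The windows have
bounded overlap, $\delta\sim r_Q$ on $W_Q$, and $\mu(W_Q)\sim r_Q^\kappa$.
For a holomorphic function $f$ on $\B$, we set
\[
a_Q:=\sup_{W_Q}|f|,\qquad\omega_Q:=\diam f(W_Q)\le2a_Q.
\]
Given $z\in\B\setminus\{0\}$, take $Q$ with $r_Q/4<\delta(z)\le r_Q$ and
$\dd(z/|z|,\zeta_Q)<\sqrt{r_Q}$. Then $\lambda z\in W_Q$ for all
$\lambda\in\C$ with $|\lambda-1|\le r_Q/8$. Cauchy's estimate in $\lambda$
gives
\begin{equation}\label{eq:cauchy}
z\in W_Q,\qquad\delta(z)^i|R^if(z)|\le C_i\,\omega_Q\quad(i\ge1).
\end{equation}

Next, we magnify the boxes. Choose a unitary map $U_Q$ that sends
$\ee:=(1,0)$ to $\zeta_Q$, and put
\[
T_Q(w):=U_Q(1-r_Qw_1,\ \sqrt{r_Q}\,w').
\]
Then
\begin{equation}\label{eq:T}
1-\langle T_Qw,T_Q\xi\rangle
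=r_Q\big(w_1+\bar\xi_1-\langle w',\xi'\rangle-r_Qw_1\bar\xi_1\big).
\end{equation}
As $r_Q\to0$, the sets $T_Q^{-1}\B$ increase to the Siegel domain
\[
\Omega:=\{w\in\C^d:h(w)>0\},\qquad h(w):=2\Re w_1-|w'|^2.
\]
We also put
\[
\varrho(w,\xi):=|w_1+\bar\xi_1-\langle w',\xi'\rangle|,\qquad
\vartheta_\xi(v):=v_1-\langle v',\xi'\rangle,
\]
and we introduce the compact convex sets
\[
\Gamma:=\{w\in\overline\Omega:|w_1|\le9\},\qquad
K_m:=\{w:|w_1|\le9\cdot4^m,\ h(w)\ge4^{-m}/8\}.
\]
The sets $K_m$, $m\ge0$, exhaust $\Omega$. Letting $r_Q\to0$ in \eqref{eq:T},
we see that $\varrho^{1/2}$ satisfies the triangle inequality on
$\overline\Omega$. The number $w_1+\bar\xi_1-\langle w',\xi'\rangle$ equals
$h(\xi)+\vartheta_\xi(w-\xi)$, and its real part is
$\frac12(h(w)+h(\xi)+|w'-\xi'|^2)$. It follows that
\begin{equation}\label{eq:rho}
|w-\xi|^2\lesssim\varrho(w,\xi)\quad(w,\xi\in\Gamma),\qquad
\varrho(w,\xi)=|\vartheta_\xi(w-\xi)|\quad(\xi\in\partial\Omega).
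\end{equation}

We call $Q$ \emph{$m$-small} if $r_Q\le64^{-m-2}$. For such $Q$, the identity
\eqref{eq:T} shows that $1-|T_Qw|^2\ge4^{-m}r_Q/16$ on $K_m$, and that
$T_Q^{-1}W_Q$ contains the closed Euclidean ball $D\subset K_0$ of center
$\ee$ and radius $1/4$. It also gives
\begin{equation}\label{eq:compare}
\big|\varrho(w,\xi)-r_Q^{-1}\dd(T_Qw,T_Q\xi)^2\big|\le81r_Q\le4^{-m}
\qquad(w,\xi\in\Gamma\cap T_Q^{-1}\B).
\end{equation}
Moreover, if $Q'$ is a descendant of depth $k\le m$, then
\begin{equation}\label{eq:desc}
\begin{gathered}
T_Q^{-1}W_{Q'}\subset K_k,\qquad T_Q^{-1}\widehat{Q'}\subset\Gamma,\\
\varrho(w,\xi)\le37\cdot4^{-k}\quad\text{for }w,\xi\in T_Q^{-1}\widehat{Q'}.
\end{gathered}
\end{equation}

Fix an integer $N_0>2s$. For an $m$-small node $Q$, let $F:=f\circ T_Q$ and
\[
E_{Q,m}:=\max_{|\nu|=N_0}\ \sup_{K_m}|\partial^\nu F|.
\]
Let $P_Q$ be the Taylor polynomial of $F$ at $\ee$ of degree less than $N_0$.
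For $l\le m$, we have
\begin{equation}\label{eq:taylor}
\sup_{K_l}|F-P_Q|\le C_lE_{Q,m},\qquad
\diam F(K_l)\le C_l(\omega_Q+E_{Q,m}).
\end{equation}
The first bound is Taylor's formula. The second follows from the first,
since $|P_Q-F(\ee)|\le\omega_Q+C_0E_{Q,m}$ on $D$ and all norms on the
polynomials of degree less than $N_0$ are equivalent.

\begin{lem}\label{lem:error}
For $f\in B^s_p$ and $m\ge0$, we have
\[
\sum_{Q\ m\text{-small}}r_Q^\kappa E_{Q,m}^p\le C_m\|f\|_{B^s_p}^p.
\]
\end{lem}

\begin{proof}
Constants may depend on $m$ in this proof. Write $r=r_Q$ and $\zeta=\zeta_Q$.
For $\eta\in\B$, put $\ell(w):=1-\langle T_Qw,\eta\rangle$ and
$\Lambda:=r+\dd(\zeta,\eta)^2$. For $w\in K_m$, we have
$\dd(T_Qw,\zeta)^2\lesssim r$ and $|\ell(w)|\ge\delta(T_Qw)\gtrsim r$. So the
triangle inequality gives $|\ell(w)|\sim\Lambda$. The function $\ell$ is
affine, and
\[
|\nabla\ell|\le r+\sqrt r\,|\eta-\langle\eta,\zeta\rangle\zeta|
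\le r+\sqrt{2r}\,\dd(\zeta,\eta)\lesssim\sqrt{r\Lambda}.
\]
Hence $|\partial^\nu\ell^{-d-1}|\lesssim r^{N_0/2}\Lambda^{-d-1-N_0/2}$ on
$K_m$ for $|\nu|=N_0$. Since $T_Q^{-1}W_Q\subset K_m$, we also have
$\Lambda\sim|1-\langle z,\eta\rangle|$ for $z\in W_Q$. With $g$ as in
Proposition \ref{prop:facts} (iii), we conclude that
$E_{Q,m}\lesssim S_{N_0/2}\,g(z)$ for every $z\in W_Q$. We integrate the
$p$-th power over $W_Q$, sum over $Q$, and apply Proposition
\ref{prop:facts} (iv).
\end{proof}

\subsection{Boundary zeros of polynomials}

\begin{lem}\label{lem:zeros}
Let $P$ be a polynomial without zeros in $\Omega$, and let
$Z:=\{\xi\in\Gamma:P(\xi)=0\}$.
\begin{enumerate}[\rm (i)]
\item We have $|P(w)|\le C_P\,\varrho(w,\xi)$ for $w\in\Gamma$ and $\xi\in Z$.
\item For $\gamma>(d-1)/2$ and $\varepsilon>0$, there are finitely many
points $\xi_i\in Z$ and integers $k_i\ge1$ such that
\[
Z\subset\bigcup_i\{w:\varrho(w,\xi_i)<4^{-k_i}\},\qquad
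\sum_i4^{-k_i\gamma}<\varepsilon.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\in\partial\Omega$ be a zero of $P$. The affine map
\[
\tau(w):=(\xi_1+w_1+\langle w',\xi'\rangle,\ \xi'+w')
\]
preserves $h$, and $\tau^{-1}(w)=(\vartheta_\xi(w-\xi),\,w'-\xi')$. Expand
\[
P\big(\tau(t^2w_1,tw')\big)=t^kP_0(w)+O(t^{k+1}),\qquad P_0\not\equiv0,\quad
k\ge1.
\]
For $t>0$ the left-hand side has no zeros in $\Omega$. By Hurwitz's theorem,
neither has $P_0$, and in particular $P_0(\ee)\ne0$. Since
$P_0(t^2w_1,tw')=t^kP_0(w)$, the integer $k$ is even and
\begin{equation}\label{eq:P0}
P_0(w_1,0)=P_0(\ee)\,w_1^{k/2}.
\end{equation}
As $k\ge2$, the polynomial $P\circ\tau$ has no linear terms in $w'$. This
means that $dP(\xi)=\partial_1P(\xi)\,\vartheta_\xi$. Now (i) follows from
Taylor's formula and \eqref{eq:rho}.

We turn to (ii). Let $\sigma$ be a smooth curve in
$\partial\Omega\cap\{P=0\}$ with $\sigma(0)=\xi$, and put
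$\alpha:=\vartheta_\xi(\sigma'(0))$. Then
$\tau^{-1}\sigma(t^2)=(\alpha t^2+O(t^4),\,O(t^2))$, so that
\[
0=P(\sigma(t^2))=t^kP_0(\alpha,0)+O(t^{k+1}).
\]
By \eqref{eq:P0}, we get $\alpha=0$.

The real algebraic set $\partial\Omega\cap\{P=0\}$ is a finite union of
smooth submanifolds \cite[Proposition 2.9.10]{BCR}. Let $\Sigma$ be one of
them. We have just shown that the form $dw_1-\sum_{j\ge2}\bar w_j\,dw_j$
vanishes on $\Sigma$. Hence so does its differential
$\sum_{j\ge2}dw_j\wedge d\bar w_j$. The projection $v\mapsto v'$ thus maps
each tangent space of $\Sigma$ injectively onto an isotropic real subspace of
$\C^{d-1}$. Therefore $\dim\Sigma\le d-1$.

The manifold $\Sigma$ is a countable union of sets $\phi(I)$, where $I$ is a
closed cube and $\phi$ is a smooth parametrization defined near $I$. Since
$\vartheta_{\phi(y)}$ annihilates the range of $d\phi(y)$, we obtain from
\eqref{eq:rho} that $\varrho(\phi(x),\phi(y))\le C_\phi|x-y|^2$ on $I$. So for
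every $l\ge1$, the set $\phi(I)\cap\Gamma$ is covered by at most
$C'_\phi\,4^{l(d-1)/2}$ sets $\{w:\varrho(w,\xi)<4^{-l}\}$ with $\xi\in Z$.
Their total contribution to the sum in (ii) tends to $0$ as $l\to\infty$.
This gives a countable cover of $Z$ with sum less than $\varepsilon$. The
sets are open and $Z$ is compact, so finitely many of them suffice.
\end{proof}

\section{Proofs of main results}\label{sec:3}

\subsection{Proof of Theorem \ref{thm:main2}}

Let $p,s,M$ be as in the theorem. For a holomorphic function $f$ without
zeros, we define
\[
\Phi_Q:=r_Q^\kappa\,a_Q^{p-M}\,\omega_Q^M.
\]
Since $M>p$ and $\omega_Q\le2a_Q$, we have
\begin{equation}\label{eq:Phi}
\Phi_Q\lesssim r_Q^\kappa\,\omega_Q^p\lesssim r_Q^\kappa\,a_Q^p.
\end{equation}
We shall prove that $\sum_Q\Phi_Q\lesssim\|f\|_{B^s_p}^p$. The first step
controls a bounded number of generations.

\begin{lem}\label{lem:growth}
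If $Q$ is $m$-small and $Q'$ is a descendant of depth at most $m$, then
$\Phi_{Q'}\le C_m(\Phi_Q+r_Q^\kappa E_{Q,m}^p)$.
\end{lem}

\begin{proof}
Constants may depend on $m$, so $r_{Q'}\sim r_Q$. Write $E=E_{Q,m}$. By
\eqref{eq:desc} and \eqref{eq:taylor}, both $\omega_{Q'}$ and $|a_{Q'}-a_Q|$
are at most $\Theta:=C(\omega_Q+E)$, where we may take $C\ge1$.

If $\Theta\le a_Q/2$, then $a_{Q'}\ge a_Q/2$ and $E\le a_Q$. Hence
\[
a_{Q'}^{p-M}\omega_{Q'}^M\lesssim a_Q^{p-M}(\omega_Q^M+E^M)
\le a_Q^{p-M}\omega_Q^M+E^p.
\]
If $\Theta>a_Q/2$, we use \eqref{eq:Phi} to get
$\Phi_{Q'}\lesssim r_Q^\kappa(\omega_Q^p+E^p)$. This suffices when
$\omega_Q\le E$. When $\omega_Q>E$, we have $a_Q\lesssim\omega_Q$, and so
$r_Q^\kappa\omega_Q^p\lesssim\Phi_Q$.
\end{proof}

An \emph{$m$-cut} of $Q$ is a set $\mathcal S$ of descendants of depths
between $1$ and $m$ with two properties. No member lies strictly below
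another, and every descendant of depth $m$ is a member or lies below a
member. A $k$-cut is also an $m$-cut for $m\ge k$. The next lemma is the
main step.

\begin{lem}\label{lem:contraction}
There is an integer $m\ge1$, depending only on the fixed parameters, with the
following property. Let $f$ be holomorphic without zeros in $\B$, and let $Q$
be an $m$-small node with $mE_{Q,m}<\omega_Q$. Then $Q$ has an $m$-cut
$\mathcal S$ such that
\begin{equation}\label{eq:half}
\sum_{Q'\in\mathcal S}\Phi_{Q'}\le\frac12\Phi_Q.
\end{equation}
\end{lem}

\begin{proof}
Suppose that no $m$ works. For each $n$, take a function $f_n$ and a node
$Q_n$ for which the statement fails with $m=n$. Below, the quantities $a$,
$\omega$ and $\Phi$ attached to $Q_n$ and its descendants refer to $f_n$. By
homogeneity we may assume $\omega_{Q_n}=1$, so that $E_{Q_n,n}<1/n$. Write
$r_n$, $T_n$ for $r_{Q_n}$, $T_{Q_n}$, and put $F_n:=f_n\circ T_n$.

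By \eqref{eq:taylor}, after passing to a subsequence, $F_n-F_n(\ee)$
converges uniformly on every $K_l$ to a polynomial $P_1$. This polynomial is
not constant, because $\diam F_n(K_0)\ge1$. By \eqref{eq:rho} and
\eqref{eq:desc}, for a descendant $Q'$ of depth $k\le n$, the set
$T_n^{-1}W_{Q'}$ lies in $K_k\cap\Gamma$ and has Euclidean diameter
$\lesssim2^{-k}$. Since $P_1$ is Lipschitz on $\Gamma$, there is $C_*$,
independent of $k$, such that
\begin{equation}\label{eq:osc}
\omega_{Q'}\le C_*2^{-k}\quad
\text{for all $Q'$ of depth $k$, once $n\ge n(k)$.}
\end{equation}
After passing to a further subsequence, there are two cases.

\smallskip
\noindent{\bf Case: $|F_n(\ee)|\to\infty$.}
For fixed $k$ and large $n$, all $Q'$ of depth $k$ satisfy
$a_{Q'}\ge a_{Q_n}/2$. By \eqref{eq:count} and \eqref{eq:osc},
\[
\sum_{Q'\text{ of depth }k}\Phi_{Q'}\le C\,4^{ksp}\,2^{-kM}\,\Phi_{Q_n},
\]
with $C$ independent of $k$. Since $M>2sp$, we can fix $k$ so that the factor
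on the right is at most $1/2$. The descendants of depth $k$ then form a cut
satisfying \eqref{eq:half} for large $n$, a contradiction.

\smallskip
\noindent{\bf Case: $F_n(\ee)$ converges.}
Now $F_n$ converges locally uniformly on $\Omega$ to a nonconstant polynomial
$P$. By Hurwitz's theorem, $P$ has no zeros in $\Omega$. The numbers
$a_{Q_n}$ are bounded, so
\[
\Phi_{Q_n}\ge c_1r_n^\kappa
\]
for some $c_1>0$. In view of \eqref{eq:threshold}, we may apply Lemma
\ref{lem:zeros} (ii) with $\gamma=\kappa+p$ and a number $\varepsilon$ to be
chosen. Put $\rho_i:=4^{-k_i}$ and $O_i:=\{w:\varrho(w,\xi_i)<\rho_i\}$. Let
$\mathcal S_i$ be the set of descendants $Q'$ of $Q_n$ of depth $k_i$ for
which $T_n^{-1}\widehat{Q'}$ meets $O_i$. We take $n$ large throughout.

Any two points of $O_i\cap\Gamma$ satisfy $\varrho\le4\rho_i$. By
\eqref{eq:compare}, the centers of any two members of $\mathcal S_i$ are
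therefore within distance $9\sqrt{\rho_ir_n}$. Hence
$\#\mathcal S_i\lesssim1$. For $Q'\in\mathcal S_i$, the triangle inequality
and \eqref{eq:desc} give $\varrho(\cdot,\xi_i)\le51\rho_i$ on
$T_n^{-1}\widehat{Q'}$. By Lemma \ref{lem:zeros} (i) and the uniform
convergence on $K_{k_i}$, we get $a_{Q'}\le(51C_P+1)\rho_i$. Thus
\eqref{eq:Phi} yields
\[
\sum_i\sum_{Q'\in\mathcal S_i}\Phi_{Q'}
\le Cr_n^\kappa\sum_i\rho_i^{\kappa+p}\le C\varepsilon r_n^\kappa,
\]
with $C$ independent of $\varepsilon$. We fix $\varepsilon$ so that
$C\varepsilon\le c_1/4$.

There is $c_0>0$ such that $|P|\ge c_0$ on the compact set
$\Gamma\setminus\bigcup_iO_i$. Let $k\ge1$ be at least as large as every
$k_i$. Let $\mathcal S_*$ consist of the descendants of depth $k$ that
neither belong to nor lie below a member of $\bigcup_i\mathcal S_i$. Since
boxes are nested, $T_n^{-1}W_{Q'}$ misses every $O_i$ when
$Q'\in\mathcal S_*$. Hence $a_{Q'}\ge c_0/2$ for large $n$. By
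\eqref{eq:count} and \eqref{eq:osc},
\[
\sum_{Q'\in\mathcal S_*}\Phi_{Q'}
\le Cc_0^{p-M}\,4^{ksp}\,2^{-kM}\,r_n^\kappa,
\]
with $C$ independent of $k$. We fix $k$ so that the right-hand side is at
most $c_1r_n^\kappa/4$. For large $n$, the members of
$\mathcal S_*\cup\bigcup_i\mathcal S_i$ that lie below no other member form a
$k$-cut satisfying \eqref{eq:half}. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Fix $m$ from Lemma \ref{lem:contraction}, and put
$e_Q:=r_Q^\kappa E_{Q,m}^p$. Every $m$-small node $Q$ has an $m$-cut
$\mathcal S(Q)$ with
\begin{equation}\label{eq:drift}
\sum_{Q'\in\mathcal S(Q)}\Phi_{Q'}\le\frac12\Phi_Q+Ce_Q.
\end{equation}
If $mE_{Q,m}<\omega_Q$, this is Lemma \ref{lem:contraction}. Otherwise
$\Phi_Q\lesssim e_Q$ by \eqref{eq:Phi}, and Lemma \ref{lem:growth} shows that
the children of $Q$ will do.

Let $\mathcal G_0$ be the first generation of $m$-small nodes, and define
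$\mathcal G_{l+1}:=\bigcup_{Q\in\mathcal G_l}\mathcal S(Q)$. Each
$\mathcal G_l$ is finite, and none of its members lies strictly below
another. Every member of $\mathcal G_{l+1}$ lies strictly below a member of
$\mathcal G_l$. So these families are pairwise disjoint. With
$t_l:=\sum_{Q\in\mathcal G_l}\Phi_Q$, the inequality \eqref{eq:drift} gives
$t_{l+1}\le t_l/2+C\sum_{Q\in\mathcal G_l}e_Q$. Therefore
\[
\sum_lt_l\le2t_0+2C\sum_{Q\ m\text{-small}}e_Q.
\]
Every $m$-small node has depth at most $m$ below some member of
$\bigcup_l\mathcal G_l$, namely the lowest member that equals it or lies
above it. By Lemma \ref{lem:growth},
\[
\sum_{Q\ m\text{-small}}\Phi_Q\lesssim t_0+\sum_{Q\ m\text{-small}}e_Q.
\]
The nodes in $\mathcal G_0$ and in earlier generations are finite in number,
and their windows lie in a fixed compact subset of $\B$. Their contribution
is $\lesssim\|f\|_{B^s_p}^p$ by \eqref{eq:Phi} and Proposition
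\ref{prop:facts} (i). Together with Lemma \ref{lem:error}, this proves
$\sum_Q\Phi_Q\lesssim\|f\|_{B^s_p}^p$.

Finally, let $z$ and $Q$ be as in \eqref{eq:cauchy}. If $\omega_Q\le a_Q/2$,
then $|f(z)|\ge a_Q/2$, and so $m_f(z)\lesssim\omega_Q/a_Q$. If
$\omega_Q>a_Q/2$, the same bound holds because $m_f\le1$. Hence
$m_f(z)^M|f(z)|^p\lesssim a_Q^{p-M}\omega_Q^M$. Since
$\mu(W_Q)\sim r_Q^\kappa$, we conclude that
$\int m_f^M|f|^p\,d\mu\lesssim\sum_Q\Phi_Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}

It remains to construct the counterexamples. Write $z=x+iy$ with
$x,y\in\mathbb R^d$, and put
\[
u:=1-\sum_{j=1}^dz_j^2,\qquad v:=1-z_1.
\]
For all $z\in\C^d$, we have
\begin{equation}\label{eq:u}
\Re u=1-|z|^2+2|y|^2,\qquad\Im u=-2\,x\cdot y.
\end{equation}
In particular, $u$ and $v$ have positive real parts on $\B$.

\begin{lem}\label{lem:uv}
On $\B$ we have $\delta\le|u|\le4|v|$ and $|\Im v|\le4\sqrt{|u||v|}$. For
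$0<t\le2$ and $0<\tau\le8$,
\begin{equation}\label{eq:volume}
V\big(\{z\in\B:|v|\le t,\ |u|\le\tau\}\big)
\lesssim t^{\frac{d-1}2}\,\tau^{\frac{d+3}2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:u}, we have $\delta\le|u|$ and $|y|^2\le|u|/2$. Also
$|z'|^2\le1-|z_1|^2\le2|v|$, so $|u|\le|1-z_1^2|+|z'|^2\le4|v|$. It follows
that
\[
|x_1y_1|\le\frac{|u|}2+|x'||y'|\le2\sqrt{|u||v|}.
\]
This gives the bound for $|\Im v|=|y_1|$ when $x_1\ge1/2$. When $x_1<1/2$, we
have $|v|\ge1/2$, and so $|y_1|\le\sqrt{|u|/2}\le\sqrt{|u||v|}$.

Let $t\le1/2$. On the set in \eqref{eq:volume}, we have $|x'|\le\sqrt{2t}$,
$|y'|\le\sqrt\tau$ and $|z_1|\ge1/2$. For fixed $z'$, the number $z_1^2$ lies
in a disc of radius $\tau$, so $z_1$ lies in a set of area $\lesssim\tau^2$.
This proves \eqref{eq:volume}. If $t>1/2$ and $\tau\le1/2$, then
$|z|^2\ge1/2$. So some coordinate satisfies $|z_j|^2\ge1/(2d)$, and we argue
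in the same way with this coordinate. The case $t,\tau>1/2$ is trivial.
\end{proof}

Assume now that
\begin{equation}\label{eq:bad}
1+\frac{d+1}{2p}\le s<\frac dp.
\end{equation}
Then $d\ge2$, $\kappa>0$ and $\gamma:=sp-(d+1)/2\ge p$. We set
\[
b:=1+\frac\kappa p,\qquad c:=\frac{p+1}{2p},\qquad
\theta:=\begin{cases}0&\text{if }\gamma>p,\\[2pt]
\dfrac{p-1}{2p}&\text{if }\gamma=p.\end{cases}
\]
With principal branches, we define
\begin{gather*}
L_1:=100+\log v-\log u,\qquad L_2:=100-\log v,\\
G:=v^{-b}L_2^{-c},\qquad g:=u\,L_1^\theta\,G.
\end{gather*}
Both $L_1$ and $L_2$ have real part at least $98$ and imaginary part of
modulus at most $\pi$. So these functions are holomorphic on $\B$.

\begin{prop}\label{prop:example}
Assume \eqref{eq:bad}, and let $A>0$ be sufficiently large. Then $f:=1+Ag$
satisfies $|f|\ge1/\sqrt2$, $f\in B^s_p$ and $1/f\notin B^s_p$.
\end{prop}

\begin{proof}
{\bf Step 1: the lower bound.}
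We have $|f|\ge1$ wherever $A|g|\ge2$. At a point where $A|g|<2$,
\[
\frac{|u|}{|v|}=|g|\,|v|^{b-1}|L_2|^c|L_1|^{-\theta}\lesssim\frac1A,
\]
because $b>1$. By Lemma \ref{lem:uv}, we get $|\arg v|\le\pi/(8b)$ there if
$A$ is large. We also have $|\arg u|<\pi/2$, and the arguments of
$L_1^\theta$ and $L_2^{-c}$ have modulus at most $\pi/16$. Hence
$|\arg g|\le3\pi/4$, which implies $|1+Ag|\ge1/\sqrt2$.

\smallskip
\noindent{\bf Step 2: $f\in B^s_p$.}
From $Ru=2(u-1)$, $Rv=v-1$ and $|u|\le4|v|\le8$, we obtain
\begin{equation}\label{eq:deriv}
\begin{gathered}
|R^iu|\lesssim\min\{|u|^{1-i},|v|^{1-i}\},\qquad
|R^iG|\lesssim|v|^{-i}|G|\qquad(i\ge0),\\
|R^i(L_1^\theta)|\lesssim|u|^{-i}|L_1|^{\theta-1}\qquad(i\ge1).
\end{gathered}
\end{equation}
Fix an integer $N\ge s+1$, so that $(N-s)p-1\ge0$. We decompose $\B$ into the
shells $t/2<|v|\le t$, where $t=2^{1-j}$ and $j\ge0$. On such a shell,
$|G|\sim t^{-b}(1+j)^{-c}$.

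If $\theta=0$, Leibniz's rule gives $|R^Ng|\lesssim|v|^{1-N}|G|$. On the
shell we have $\delta\lesssim t$, and its volume is $\lesssim t^{d+1}$. Its
contribution to $\int|\delta^NR^Ng|^p\,d\mu$ is therefore
\[
\lesssim t^{(1-N-b)p}(1+j)^{-cp}\,t^{(N-s)p+d}=(1+j)^{-cp}.
\]
This is summable, since $cp>1$.

If $\theta>0$, Leibniz's rule and the bound $|L_1|\lesssim|v|/|u|$ give
\[
|R^Ng|\lesssim|G|\big(|v|^{1-N}|L_1|^\theta+|u|^{1-N}|L_1|^{\theta-1}\big)
\lesssim|G|\,|u|^{1-N}|L_1|^{\theta-1}.
\]
We split the shell into the pieces $\tau/2<|u|\le\tau$, where
$\tau=2^{2-i}t$ and $i\ge0$. On such a piece, $|L_1|\sim1+i$ and
$\delta\le\tau$. By \eqref{eq:volume}, its contribution is
\[
\lesssim t^{\frac{d-1}2-bp}\ \tau^{p-sp+\frac{d+1}2}\,
(1+j)^{-cp}(1+i)^{-(1-\theta)p}.
\]
The exponents of $t$ and $\tau$ equal $\gamma-p$ and $p-\gamma$, so both
vanish. Since $cp=(1-\theta)p=(p+1)/2>1$, the sum over $i$ and $j$ converges.

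\smallskip
\noindent{\bf Step 3: $1/f\notin B^s_p$.}
For large $j$, put $t:=2^{-j}$ and $\tau:=t^bj^{c-\theta}$. Then
$\tau/t\to0$ and $\log(t/\tau)\sim j$. Let $Y_j$ be the set of $z\in\C^d$
with
\[
t\le|x'|^2<2t,\qquad|y'|^2\le\frac\tau8,\qquad|u-\tau|\le\frac\tau4,
\qquad x_1>0.
\]
These sets are pairwise disjoint. On $Y_j$ we have
$1-z_1^2=|x'|^2+O(\sqrt{t\tau})$. Hence $z_1$ is close to $1$, $|v|\sim t$
and $y_1^2\lesssim t\tau$. By \eqref{eq:u}, it follows that
$\tau/4\le1-|z|^2\le5\tau/4$. Thus $Y_j\subset\B$ and $\delta\sim\tau$ on
$Y_j$. Using $(u,z')$ as coordinates, we find
$V(Y_j)\sim t^{(d-1)/2}\tau^{(d+3)/2}$. Since $(d-1)/2=\kappa+\gamma$, this
gives
\[
\mu(Y_j)\sim t^{\kappa+\gamma}\tau^{-\gamma}
=t^{\kappa(1-\gamma/p)}\,j^{-(c-\theta)\gamma}.
\]
The last expression tends to infinity if $\gamma>p$, and it equals $1/j$ if
$\gamma=p$. In both cases, $\sum_j\mu(Y_j)=\infty$.

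On $Y_j$ we have $|L_1|\sim|L_2|\sim j$. Therefore $|g|\sim1$ and
$|f|\lesssim1$. By \eqref{eq:deriv},
\[
\frac{Rg}g=\frac{2(u-1)}u+O\Big(\frac1{j\tau}\Big)+O\Big(\frac1t\Big),
\]
so $|Rg|\sim1/\tau$ for large $j$. Consequently $\delta|Rf|/|f|^2\gtrsim1$ on
a set of infinite $\mu$-measure. Lemma \ref{lem:chain} (ii), applied to
$\sqrt2f$, shows that $1/f\notin B^s_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Recall that we may assume $s\ge1$. Let $f\in B^s_p$ with $|f|\ge1$, and fix
$M>2sp$.

If $s<1+(d+1)/(2p)$, Theorem \ref{thm:main2} gives
$\int m_f^M\,d\mu\lesssim\|f\|_{B^s_p}^p$. Lemma \ref{lem:chain} (i) then
yields $\|1/f\|_{B^s_p}\lesssim\|f\|_{B^s_p}$.

If $s\ge d/p$, then $f\in\mathcal B$. Since
$m_f\le\sum_{1\le i\le s}\delta^i|R^if|$, Lemma \ref{lem:bloch} gives
$m_f\in L^M(\mu)$. So $1/f\in B^s_p$ by Lemma \ref{lem:chain} (i).

In all other cases \eqref{eq:bad} holds, and \eqref{R} fails by Proposition
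\ref{prop:example}.
\end{proof}

\section{The case of the Drury--Arveson space}\label{sec:4}

Let $f=\sum_nf_n$ be the expansion of $f$ into homogeneous polynomials, and
equip $\partial\B$ with the normalized surface measure. Then
\[
\|f\|_{H^2_d}^2=\sum_{n\ge0}\binom{n+d-1}{n}\|f_n\|_{L^2(\partial\B)}^2,
\qquad
\|f\|_{B^s_2}^2\sim\sum_{n\ge0}(1+n)^{2s}\|f_n\|_{L^2(\partial\B)}^2.
\]
Thus $H^2_d=B^{(d-1)/2}_2$ with equivalent norms.

\begin{proof}[Proof of Corollary \ref{cor:DA}]
For $p=2$ and $s=(d-1)/2$, we always have $s<d/p$. The other condition in
Theorem \ref{thm:main1} reads $(d-1)/2<(d+5)/4$, that is, $d<7$. The
statement on cyclicity now follows from Theorem \ref{thm:prev2} (ii).
\end{proof}

\begin{rem}
The dimension $d=7$ is exactly the endpoint $\gamma=p$ of \eqref{eq:bad}. In
this case the function of Proposition \ref{prop:example} is
\[
f=1+A\,\frac{u}{v^{3/2}}\cdot
\frac{(100+\log v-\log u)^{1/4}}{(100-\log v)^{3/4}},
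\]
with $u=1-z_1^2-\dots-z_7^2$ and $v=1-z_1$. A function of the first seven
variables has the same norm in $H^2_7$ and in $H^2_d$ for $d\ge7$. So this
one function is a counterexample in all these dimensions.
\end{rem}

\end{document}
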